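# Principal bundles over smooth and nodal curves of genus one

Claude

*Autonomous unpublished manuscript*

## Introduction.

Friedman and Morgan [11, Theorem 4.5] classified the holomorphic principal $G$-bundles over a complex elliptic curve, for $G$ connected and reductive. A bundle is given by a Levi subgroup, a unitary representation $\rho$ of a central extension of the fundamental group, and a nilpotent element centralized by $\rho$. Their proof uses Yang–Mills theory, and they point out that it is poorly adapted to singular curves and to families. Here we extend the classification to every field, to disconnected groups and to nodal curves. We then follow it through a degenerating family, and determine where it stops.

For vector bundles the classification is due to Atiyah [2] on smooth curves, and to Drozd and Greuel [8] on cycles of projective lines. The latter also showed that all other reduced curves, apart from chains of lines, are wild. O'Sullivan [22] described the bundles with arbitrary reductive structure group on smooth curves of genus one over any field of characteristic zero. Over algebraically closed fields of any characteristic, Frăţilă, Gunningham and Li [10] treated semistable bundles of degree zero, and Jakob and Yun [16] indecomposable bundles. On singular cubics, the bundles which are trivial on the normalization are classified in [12]. Teodorescu [28] studied chains and cycles for connected complex groups, and Martens and Thaddeus [18] studied chains over any field. Over an algebraically closed field, the bundles on a nodal cubic are the orbits described by Lusztig's $G$-stable pieces [17], [23]. We claim no novelty for these special cases.

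Say that a projective curve $X$ over a field $k$ has *type* $I_0$ if it is smooth, geometrically connected and of genus one. Say that it has *type* $I_n$, $n\ge1$, or is a *polygon*, if over the separable closure it is a cycle of $n$ projective lines meeting in nodes. Such a curve carries a pro-torus $\mathbb D$ whose characters record slopes or multidegrees. Our main result (Theorem 2.2) is that every bundle on $X$ with reductive structure group $G$ has a grading by $\mathbb D$, unique up to automorphism. There is no hypothesis on the field, the component group of $G$, or the degree or stability of the bundle.

It follows (Theorem 3.1) that, when $X$ has a rational point, $G$-bundles are classified by the homomorphisms from a single group scheme $\Pi$ to $G$ and its pure inner forms. For an elliptic curve $\Pi$ is a Heisenberg group, and for a split polygon it is the algebraic envelope of a wreath product $\mathbb G_m^n\wr\mathbb Z$. If $k$ is algebraically closed and $X$ is not supersingular, the answer takes the form of [11] in every characteristic and degree (Corollary 3.2).

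Section 1 deals with vector bundles, Section 2 proves the main result, and Section 3 makes it explicit. In Section 4 we let a complex elliptic curve acquire a node, and determine exactly which Harder–Narasimhan types specialize to a given bundle on the nodal fibre (Theorem 4.2). Section 5 concerns the limits of the theory. We characterize the linear algebraic groups for which the main theorem holds (Theorem 5.1). We also show that the $E_8$-bundles on a complex curve depend on at most eight parameters if and only if the curve is a chain or has type $I_n$, and similarly for $E_7$ and large classical groups (Theorem 5.3).

Two things are left open. On a supersingular curve we describe $\Pi$, but do not list its homomorphisms to $G$ by unipotent classes. In families we determine the types which specialize to a given bundle, but not the individual bundles which do so.

The use of gradings is modelled on Anschütz's treatment of the Fargues–Fontaine curve [1]. Lemma 2.4 is a rational form of the induction of Bédard and Lusztig [17], and Lemma 4.1 is a variant of the closure theorems in [14], [23]. Section 4 also uses the chains of invariant curves of Fulton and Woodward [13], and reductions over degenerate curves as in [6].

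Throughout, $k_s$ is a separable closure of $k$. A *reductive* group is a smooth affine group with reductive identity component. For a $G$-bundle $\xi$, we write $\xi(V)$ for the vector bundle associated to a representation $V$, and $\operatorname{Ad}\xi$ for the group scheme of automorphisms. A cocharacter $\lambda$ defines subgroups $P(\lambda)=U(\lambda)\rtimes Z(\lambda)$, and a bundle $\mathcal O^\lambda$ on $\mathbb P^1$ induced from $\mathcal O(1)$.

## 1. Graded vector bundles.

*1.1. Pure bundles.*

Let $X$ be smooth, projective and geometrically connected, of genus $0$ or $1$. Semistability is unaffected by field extension, and a semistable bundle of positive slope has $H^1=0$. Frobenius pullback preserves semistability [19], so tensor products of semistable bundles are semistable [24]. Put $A=\mathbb Q$, and call a bundle *pure of degree* $d\in A$ if it is zero or semistable of slope $d$.

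Now let $X$ be a polygon. The connected finite étale covers of $X_{k_s}$ are again polygons. Let $A$ be the direct limit, over these covers, of the groups of integer-valued functions on the set of components. Thus $A$ is the group of periodic sequences $(d_i)_{i\in\mathbb Z}$. A bundle on a cover is *pure of degree* $d$ if, on the normalization of the $i$-th component, it is a sum of copies of $\mathcal O(d_i)$.

In both cases degrees add under tensor product. A morphism between pure bundles of the same degree has constant rank, and its kernel and cokernel are pure of that degree. The fundamental group of $X$ acts on $A$ with finite orbits, trivially in the smooth case. So $A$ is the character group of a pro-torus $\mathbb D$ over $X$.

*1.2. The category of graded bundles.*

**Definition 1.1.** A *graded bundle* is a vector bundle on $X$ with an action of $\mathbb D$ whose weight space of weight $d$, defined on a suitable cover, is pure of degree $d$ for all $d$. Let $\mathcal T(X)$ be the category of graded bundles and $\mathbb D$-equivariant maps.

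By the remarks above, $\mathcal T(X)$ is a Tannakian category over $k$, and the forgetful functor to vector bundles is exact. For an arbitrary map $f$ between the underlying bundles of two graded bundles, let $f_0$ be its $\mathbb D$-invariant component.

**Lemma 1.2.** *We have $(ff')_0=f_0f'_0$ and $(f\otimes f')_0=f_0\otimes f'_0$.*

*Proof.* On a connected cover write $f=\sum f_e$ and $f'=\sum f'_e$ by weights. We must show that $f_ef'_{-e}$ and $f_e\otimes f'_{-e}$ vanish for $e\ne0$. They have weight zero, hence constant rank, so it suffices to check this on one component. Choose a component on which $e$ is nonzero. One of $f_e$, $f'_{-e}$ has negative weight there, and so vanishes there. ∎

## 2. Gradings of principal bundles.

*2.1. Statement of the theorem.*

**Definition 2.1.** Let $G$ be a smooth affine group. A *grading* of a $G$-bundle $\xi$ is a homomorphism $\nu:\mathbb D\to\operatorname{Ad}\xi$ which makes every $\xi(V)$ a graded bundle.

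By Tannaka duality, a graded $G$-bundle is the same as an exact tensor functor $\operatorname{Rep}G\to\mathcal T(X)$.

**Theorem 2.2.** *Let $X$ be a curve of type $I_n$, $n\geq 0$, over any field, and let $G$ be reductive.*

(i) *Every $G$-bundle $\xi$ on $X$ has a grading $\nu$.*

(ii) *Any two gradings of $\xi$ are conjugate under $\operatorname{Aut}\xi$.*

(iii) *$\operatorname{Aut}\xi=R\rtimes\operatorname{Aut}(\xi,\nu)$, where the normal subgroup $R$ consists of unipotent elements.*

*Thus $H^1(X,G)$ is the set of isomorphism classes of exact tensor functors $\operatorname{Rep}G\to\mathcal T(X)$.*

*Proof of (ii) and (iii), assuming (i).* Given gradings $\nu,\nu'$, take the invariant component of the identity map $(\xi(V),\nu)\to(\xi(V),\nu')$. By Lemma 1.2 it is invertible, natural in $V$ and compatible with tensor products. So it defines an automorphism of $\xi$ carrying $\nu$ to $\nu'$. This proves (ii), for any smooth affine $G$.

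Likewise $a\mapsto a_0$ is a retraction of $\operatorname{Aut}\xi$ onto $\operatorname{Aut}(\xi,\nu)$. Let $a$ lie in its kernel $R$. If $a-1$ is not nilpotent on $\xi(V)$, some polynomial in $a-1$ without constant term is a nonzero idempotent $\epsilon$, and $\epsilon_0=0$. The image of $\epsilon$ has a grading by (i), and its identity map factors through $\epsilon$. By Lemma 1.2 this identity map is zero, a contradiction. ∎

For (i) we use the following fact [7, XXVI, 2.1]. Let $\mathcal U$ be the unipotent radical of the parabolic subgroup defined by a cocharacter of a reductive group scheme over a curve. Then $\mathcal U$ has a normal filtration whose quotients are vector bundles with direct sum $\operatorname{Lie}\mathcal U$. Hence every $\mathcal U$-torsor is trivial if $H^1(\operatorname{Lie}\mathcal U)=0$. If also $H^1(\operatorname{Lie}\mathcal U(-D))=0$ for an effective divisor $D$, then every section of $\mathcal U$ over $D$ extends to the curve.

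*2.2. Smooth curves.*

**Proposition 2.3.** *Let $C$ be a smooth, projective, geometrically connected curve of genus $0$ or $1$, and let $G$ be reductive. Every $G$-bundle $\xi$ on $C$ has a grading.*

*Proof.* Embed $G$ in $GL_m$ and let $\eta$ be the induced $GL_m$-bundle. The Harder–Narasimhan filtration of $\eta(k^m)$ splits, since the extension groups are $H^1$ of semistable bundles of positive slope. A splitting gives a reduction of $\eta$ to a product $M$ of general linear groups, and a homomorphism $\nu:\mathbb D\to\operatorname{Ad}\eta$.

This is a grading of $\eta$. Indeed, taking determinants shows that every $M$-module of $\nu$-weight $d$ gives a bundle of slope $d$. Every $GL_m$-module is a subquotient of a sum of mixed tensor powers of $k^m$. So its weight spaces give subquotients of slope $d$ of semistable bundles of slope $d$, and these are semistable.

The variety $Z=GL_m/G$ is smooth and affine [25]. The reduction $\xi$ of $\eta$ is a section of $\mathcal Z=\eta/G$, that is, an algebra map
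$$s:\eta(k[Z])=\bigoplus_d\mathcal A_d\longrightarrow\mathcal O_C .$$
Each $\mathcal A_d$ is a union of pure bundles of degree $d$, so $s(\mathcal A_d)=0$ for $d>0$. Regard a multiple of $\nu$ as a cocharacter. Then $s_0=\lim_{t\to0}\nu(t)s$ exists, and is a section of $\mathcal Z$ fixed by $\nu$. It defines a $G$-bundle $\xi_0$ for which $\nu$ maps to $\operatorname{Ad}\xi_0$.

We claim that $\nu$ is a grading of $\xi_0$. Since $Z$ is affine, the sheaf on $Z$ attached to a $G$-module $V$ is globally generated. So $V$ is a quotient of a $GL_m$-module, and dually a submodule of one. Hence $\xi_0(V)_d$ is both a subbundle and a quotient of pure bundles of degree $d$, and so is pure of degree $d$.

It remains to show that $\xi\cong\xi_0$. Let $\mathcal U=U(\nu)\subset\operatorname{Ad}\eta$, and let $\mathcal Z^+\subset\mathcal Z$ be the subscheme of points whose limit is $s_0$. It is smooth over $C$, and its tangent bundle along $s_0$ is the part of positive weight in that of $\mathcal Z$ [15]. The orbit map $\mathcal U\to\mathcal Z^+$, $u\mapsto us_0$, is therefore smooth along the identity. It is equivariant for contracting actions of $\mathbb G_m$, so it is smooth and surjective. Thus the scheme of all $u$ with $us_0=s$ is a torsor under $\mathcal U_0=\mathcal U\cap\operatorname{Ad}\xi_0$. Since $\operatorname{Lie}\mathcal U_0=\bigoplus_{d>0}\xi_0(\mathfrak g)_d$ has $H^1=0$, the torsor has a section. This gives $\xi_0\cong\xi$. ∎

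*2.3. Matching tori around a cycle.*

**Lemma 2.4.** *Consider a finite cycle whose vertices are coloured alternately black and white. Suppose given, over $k_s$:*

- *a connected reductive group $H_v$ for each vertex $v$;*
- *a parabolic subgroup $P_{v,e}\subset H_v$ for each edge $e$ at $v$;*
- *for each edge $e=vv'$, an identification of the reductive quotients of $P_{v,e}$ and $P_{v',e}$ with one group $\bar P_e$.*

*Suppose that $\operatorname{Gal}(k_s/k)$ acts continuously and semilinearly on these data, preserving colours. Then there is a Galois-stable family of tori $S_v\subset H_v$ with the following property. For each edge $e=vv'$, the tori $S_v$ and $S_{v'}$ lie in $P_{v,e}$ and $P_{v',e}$, they have the same image in $\bar P_e$, and this image contains the maximal central torus of $\bar P_e$.*

*Proof.* We use induction on $\sum\dim H_v$. If all $P_{v,e}=H_v$, take the maximal central tori. Otherwise we may assume that some black vertex has a proper parabolic subgroup.

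Let $v$ be black, with edges $e,e'$. The group $I=P_{v,e}\cap P_{v,e'}$ is smooth and connected, and contains a maximal torus of $H_v$. The decomposition into root subgroups shows the following. The images $Q_e\subset\bar P_e$ and $Q_{e'}\subset\bar P_{e'}$ of $I$ are parabolic. The groups $I$, $Q_e$, $Q_{e'}$ have the same reductive quotient $H'_v$. Finally,
$$I\longrightarrow Q_e\times_{H'_v}Q_{e'}$$
is a smooth surjection with connected unipotent kernel.

At every black vertex, replace $H_v$ and both of its parabolic subgroups by $H_v'$. At the white end $v'$ of each edge $e$, replace $P_{v',e}$ by the inverse image of $Q_e$. Induction gives tori $S'_v\subset H'_v$ at the black vertices and $S_{v'}$ at the white ones.

Let $S_e\subset Q_e$ be the image of $S_{v'}$. It maps isomorphically onto $S'_v$. The maximal central torus $Z$ of $\bar P_e$ lies in $Q_e$ and has central image in $H'_v$. So the torus $ZS_e$ also maps isomorphically onto $S'_v$, and therefore $Z\subset S_e$.

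The inverse image in $I$ of the torus $S_e\times_{S_v'}S_{e'}$ is a smooth group defined over the field of definition of $v$. It has a maximal torus $S_v$ defined over that field [3, 18.2], and $S_v$ maps onto $S_e$ and $S_{e'}$. Make this choice at one vertex in each Galois orbit, and transport it to the others. ∎

*2.4. Polygons.*

*Proof of Theorem 2.2(i).* By Proposition 2.3 we may assume that $X$ is a polygon. We work over $k_s$, making all choices compatibly with the Galois action.

For each component $C$ of the normalization, Proposition 2.3 gives a grading $\nu_C$ of $\xi|_C$ over the field of definition $k_C$ of $C$. Over $k_s$, the tensor functor $V\mapsto\bigoplus_d\xi(V)_d\otimes\mathcal O(-d)$ takes trivial bundles as values, and so is constant. Hence $(\xi|_C,\nu_C)\cong(\mathcal O^{\lambda},\lambda)$ for some $\lambda$. In $(\operatorname{Ad}\xi|_C)^\circ$, the parabolic subgroup of $\nu_C$ therefore has the form
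$$\mathcal U_C\rtimes(C\times L_C).$$
Here $L_C$ is a connected reductive group defined over $k_C$, and $\nu_C$ is a central cocharacter of it.

The nodes and the components are the vertices of a cycle whose edges are the branches. To a component $C$ attach $L_C$, with both parabolic subgroups equal to $L_C$. To a node $x$ attach $(\operatorname{Ad}\xi)^\circ_x$, with the two parabolic subgroups coming from its branches. Lemma 2.4 gives tori $S_C$ and $S_x$, and $S_C$ contains the image of $\nu_C$.

Let $e\in C$ lie over a node $x$. Both $S_C$ and $S_x$ are maximal tori of $\mathcal U_{C,e}\rtimes S_C$, so some $u_e\in\mathcal U_{C,e}(k_s)$ conjugates the first to the second. It is unique, because $\nu_C$ has trivial centralizer in $\mathcal U_{C,e}$. The $u_e$ thus form a section of $\mathcal U_C$, defined over $k_C$, on the divisor $D$ of degree two lying over the nodes.

Over $k_s$, the bundle $\operatorname{Lie}\mathcal U_C$ is a sum of line bundles of positive degree. So both it and its twist by $-D$ have $H^1=0$, and the section extends to $C$ over $k_C$. After conjugating $\nu_C$ and $S_C$ by the extension, we may assume that the constant tori $C\times S_C$ agree at every node.

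Their character groups now form a local system on $X$. Its monodromy permutes the weights of a faithful representation, and so is finite. On a finite étale cover which trivializes it, each $\xi(V)$ is a direct sum of weight spaces $V_\chi$. The bundle $V_\chi$ is pure of degree $d(\chi)=(\langle\chi,\nu_{C_i}\rangle)_i$. The homomorphism $\chi\mapsto d(\chi)$ is equivariant for the fundamental group of $X$, and so defines a grading of $\xi$ over $k$. ∎

## 3. The classification.

*3.1. The group $\Pi$.*

Suppose that $X$ has a rational point $x_0$, and let $\Pi$ be the Tannaka group of $\mathcal T(X)$ at $x_0$. For $\tau\in H^1(k,G)$, let $G_\tau$ be the corresponding twist of $G$.

When $X$ is smooth, let $\pi$ be the Tannaka group of the semistable bundles of degree zero. By the Fourier–Mukai transform, $\pi$ is commutative and Cartier dual to the union of the finite subschemes of $\operatorname{Pic}^0X$; see [4]. Multiplication by $m$ is an $X[m]$-torsor over $X$, and defines a map $\pi\to X[m]$. Let $\Theta_m$ be the theta group of $\mathcal O(mx_0)$, a central extension of the group scheme $X[m]$ by $\mathbb G_m$.

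**Theorem 3.1.** *For every reductive group $G$,*
$$H^1(X,G)=\coprod_{\tau\in H^1(k,G)}\operatorname{Hom}(\Pi,G_\tau)/G_\tau(k).$$

(i) *If $X$ is smooth, then $\Pi=\varprojlim_m\ \pi\times_{X[m]}\Theta_m$.*

(ii) *If $X$ is a split $n$-gon and $x_0$ is a node, a homomorphism $\Pi\to G$ is a tuple $(\lambda_0,\dots,\lambda_{n-1};g)$ of cocharacters and an element $g\in G(k)$, such that the cocharacters defined by $\lambda_{i+n}=g\lambda_ig^{-1}$, $i\in\mathbb Z$, all commute. The bundle is $\mathcal O^{\lambda_i}$ on the $i$-th component. It is glued by $g$ at $x_0$ and by the identity at the other nodes.*

*Proof.* The formula is Theorem 2.2 together with Tannaka duality, $\tau$ being the fibre at $x_0$.

(i) Every rational number is a slope, so the grading gives a central extension $1\to\mathbb D\to\Pi\to\pi\to1$. The frame bundle of $\mathcal O(mx_0)$, mapped to $X$ through multiplication by $m$, is a $\Theta_m$-torsor. A representation of weight $a$ gives a bundle whose pullback under multiplication by $m$ is a sum of copies of $\mathcal O(amx_0)$. This bundle is therefore pure of degree $a/m$. We obtain a homomorphism $\Pi\to\Theta_m$ which lifts $\pi\to X[m]$ and restricts to the character $1/m$ of $\mathbb D$. Hence $\pi\times_{X[m]}\Theta_m$ is the quotient of $\Pi$ by the kernel of that character. These kernels have trivial intersection.

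(ii) Fix trivializations of $\mathcal O(1)$ at $0$ and $\infty$, and pull back to the infinite chain covering $X$. There a graded bundle becomes constant after each weight space is twisted by the inverse of the line bundle of its degree. So it is determined by the action of $\mathbb D$ on one fibre, that is, by a periodic sequence of commuting cocharacters. A descent datum to $X$ is an element $g$ as stated.

Conversely, the sequence defined by a tuple is periodic. Its terms lie in one torus and have boundedly many weights in a faithful representation, so they are finite in number, and conjugation by $g$ permutes them. ∎

In case (ii), then, $\Pi=\mathbb D_{x_0}\rtimes\mathbb Z^{\rm alg}$, where $\mathbb Z^{\rm alg}$ is the proalgebraic completion of $\mathbb Z$.

*3.2. Semisimple and unipotent parts.*

For the rest of this section $k$ is algebraically closed, of characteristic $p\ge0$.

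Suppose that $X$ is not a supersingular elliptic curve. Then $\pi$, or $\mathbb Z^{\rm alg}$ in the nodal case, is the product of a diagonalizable group and a group $\Pi^u$. Here $\Pi^u=\mathbb G_a$ if $p=0$, and $\Pi^u=\mathbb Z_p$ if $p>0$. The kernel $\Pi^s$ of $\Pi\to\Pi^u$ is an extension of diagonalizable groups, and so is linearly reductive.

Moreover $\Pi=\Pi^s\rtimes\Pi^u$. This is clear for a polygon. In the smooth case, the inverse image of $\Pi^u\subset\pi$ is commutative, since a unipotent group has no characters, and it is therefore $\mathbb D\times\Pi^u$. Let $\sigma$ be the automorphism of $\Pi^s$ given by $1\in\Pi^u$. It is trivial if $p=0$, since the action of $\Pi^u$ factors through profinite groups.

**Corollary 3.2.** *If $X$ is not supersingular, $G$-bundles on $X$ correspond bijectively to conjugacy classes of pairs $(\rho,u)$, where $\rho:\Pi^s\to G$ is a homomorphism and $u\in G$ is a unipotent element with $u\rho u^{-1}=\rho\sigma$. Each $\rho$ occurs in only finitely many classes.*

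*Proof.* The first statement is Theorem 3.1. The centralizer $Z$ of $\rho$ is reductive [5, A.8.12]. For fixed $\rho$, the possible $u$ lie in one coset of $Z$. Together with $Z$ they generate a reductive group, and such a group has finitely many unipotent classes [26, I.4.1]. ∎

Over $\mathbb C$, for $X$ smooth and $G$ connected, this is [11, Theorem 4.5]. The Levi subgroup there is the centralizer of $\rho(\mathbb D)$, the unitary representation corresponds to the polystable bundle defined by $\rho$, and the nilpotent element is $\log u$.

*3.3. The nodal cubic.*

Let $G$ be connected, with maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. A *type* is a pair $(\lambda,w)$, where $\lambda$ is a dominant cocharacter and $w$ is the shortest element of its coset $W_\lambda w$, with $W_\lambda$ the stabilizer of $\lambda$. Let $L=L_{\lambda,w}$ be the common centralizer of the $w^i\lambda$. The following is Lusztig's parametrization [17], in our setting.

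**Corollary 3.3.** *The $G$-bundles on a nodal cubic correspond bijectively to the triples consisting of a type $(\lambda,w)$ and an $L$-conjugacy class in $L\dot w$.*

*Proof.* Given $(\lambda;g)$ as in Theorem 3.1(ii), let $L$ be the centralizer of the $\lambda_i$. Let $P_\infty$ be the parabolic subgroup with Levi factor $L$ whose roots $\alpha$ are those for which $(\langle\alpha,\lambda_i\rangle)_{i\ge0}$ is lexicographically nonnegative. Conjugate so that $P_\infty$ and $L$ are standard. The remaining freedom is conjugation by $L$.

Then $\lambda$ is dominant, and $g\in L\dot w$ for a unique $w$ preserving the positive roots of $L$. The sequence of $w^{-1}\alpha$ is the shift of that of $\alpha$. So $w^{-1}\alpha>0$ whenever $\alpha>0$ and $\langle\alpha,\lambda\rangle=0$, which says that $w$ is shortest in $W_\lambda w$.

Conversely, for a type, the same shift shows that every positive root has a lexicographically nonnegative sequence. So $P_\infty$ is standard, and $w$ preserves the positive roots of $L$. ∎

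## 4. Degenerating families.

In this section $k=\mathbb C$ and $G$ is connected and semisimple, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Fix a bundle $\xi_0$ of type $(\lambda,w)$ on the nodal cubic $X_0$. It is obtained from $\mathcal O^\lambda$ by identifying $h$ over $0$ with $gh$ over $\infty$, for some $g\in L\dot w$.

Write $P=P(\lambda)=U\rtimes M$. The image of $\operatorname{Aut}\mathcal O^\lambda$ in the product of the fibres over $0$ and $\infty$ is the connected group
$$E=\{(um,u'm):u,u'\in U,\ m\in M\}.$$

*4.1. A lemma on flags.*

**Lemma 4.1.** *Let $\Gamma\subset G/B\times G/B$ be closed and $E$-stable. If $(b,gb)\in\Gamma$ for some $b$, then $(aB,waB)\in\Gamma$ for some $a\in W$.*

*Proof.* View flags as Borel subgroups, and write $\operatorname{pos}$ for relative position. Put $\operatorname{pr}(b)=(b\cap P)U$. For any Borel subgroup $D\subset P$ we have
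$$\operatorname{pos}(D,b)=\operatorname{pos}(D,\operatorname{pr}b)\operatorname{pos}(\operatorname{pr}b,b).$$
The lengths add, the first factor is in $W_\lambda$, and the second is shortest in its coset.

Let $D_0=\operatorname{pr}(b)$, $c_1=\operatorname{pos}(D_0,b)$ and $c_2=\operatorname{pos}(D_0,gb)$. The cell $Bc_1B/B$ is a single $U$-orbit, so $Bc_1B/B\times Bc_2B/B$ lies in one $E$-orbit. This orbit contains $(b,gb)$. Therefore
$$(yc_1'B,\,yc_2'B)\in\Gamma\qquad\text{for all } y\in W_\lambda,\ c_1'\le c_1,\ c_2'\le c_2. \tag{$*$}$$

Define $D_{j+1}=\operatorname{pr}(gD_j)$ and $x_j=\operatorname{pos}(D_j,gD_j)$. Write $x_j=yz$, with $y=\operatorname{pos}(D_j,D_{j+1})\in W_\lambda$ and $z=\operatorname{pos}(D_{j+1},gD_j)$. Since $\operatorname{pos}(gD_j,gD_{j+1})=y$, every element $\le x_{j+1}$ has the form $z'y'$ with $z'\le z$ and $y'\le y$. It is thus $W_\lambda$-conjugate to $y'z'\le x_j$.

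By induction, $D_j$ lies in the parabolic subgroup defined lexicographically by $\lambda_0,\dots,\lambda_j$. For large $j$ this is $P_\infty$. Then $x_j\in W_LwW_L=W_Lw$, and so $w\le x_j$. It follows that $y^{-1}wy\le x_0$ for some $y\in W_\lambda$.

Finally $\operatorname{pos}(D_0,gb)=c_2$ and $\operatorname{pos}(gb,gD_0)=c_1^{-1}$. Hence $y^{-1}wy=c_2'c_1'^{-1}$ with $c_i'\le c_i$. By $(*)$ we may take $a=yc_1'$. ∎

*4.2. The types which specialize to a given bundle.*

Let $\mathcal X\to S$ be a flat projective family over a smooth pointed curve, with central fibre $X_0$ and smooth general fibre. Let $\mu$ be the dominant Atiyah–Bott point [11, §2.7] of some bundle on a smooth fibre with the same topological type as $\xi_0$. We say that $\xi_0$ is a *limit of type* $\mu$ if, after a nonconstant base change of smooth pointed curves, it extends to a bundle whose restrictions to the other fibres have Atiyah–Bott point $\mu$.

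**Theorem 4.2.** *The bundle $\xi_0$ is a limit of type $\mu$ if and only if there are $v\in W$ and positive roots $\beta_1,\dots,\beta_m$, $m\ge0$, such that $v^{-1}wv=s_{\beta_1}\cdots s_{\beta_m}$ and*
$$\langle\varpi_i,\mu\rangle\le\Big\langle\varpi_i,\ v^{-1}\lambda-\sum_j\beta_j^\vee\Big\rangle\qquad\text{whenever }\langle\alpha_i,\mu\rangle>0 .$$
*In particular, the answer depends only on the type of $\xi_0$, and not on the family.*

*Proof.* Let $Q=P(\mu)$. By the *degrees* of a $Q$-bundle we mean the degrees of the line bundles attached to the $\varpi_i$ with $\langle\alpha_i,\mu\rangle>0$; these are rational numbers. The $T$-stable curves in $G/B$ join points $aB$ and $as_\beta B$, and on such a curve the tautological $B$-bundle has degree $-\beta^\vee$. So a factorization of $v^{-1}wv$ is a chain of $T$-stable curves from $vB$ to $wvB$. Every curve in $G/Q$ has nonpositive degrees. The constant section $vQ$ of $Y=\mathcal O^\lambda/Q\to\mathbb P^1$ has degrees $\langle\varpi_i,v^{-1}\lambda\rangle$.

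*Necessity.* Let $\xi$ extend $\xi_0$. After a base change, the Harder–Narasimhan reduction is a section of $\xi/Q$ over the generic fibre. Its closure is projective and birational over the normal surface $\mathcal X$, and so has connected fibres. The central fibre of this closure is an effective cycle with degrees $\langle\varpi_i,\mu\rangle$. It consists of a section $s$ of $Y$ together with vertical curves.

Place the curves lying over the node in the fibre of $Y$ over $\infty$. We obtain a connected effective cycle on $Y$ passing through $s(0)$ over $0$ and through $gs(0)$ over $\infty$.

Connected effective cycles of this numerical class form a projective variety, on which $\operatorname{Aut}\mathcal O^\lambda$ acts. Hence the pairs of points over $0$ and $\infty$ which lie on such a cycle form a closed $E$-stable set. Apply Lemma 4.1 to its inverse image in $G/B\times G/B$. We find a cycle passing through $aQ$ over $0$ and $waQ$ over $\infty$, for some $a\in W$. By Borel's fixed point theorem it can be taken $T$-stable.

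Its horizontal component is then a constant section $vQ$. It contains a chain of $T$-stable curves from $vQ$ to $waQ$ over $\infty$, and one from $aQ$ to $vQ$ over $0$. Follow the first chain by the $w$-translate of the second. This gives a chain from $vQ$ to $wvQ$, which we lift to a chain from $vB$ to $wvB$ by inserting curves in the fibres of $G/B\to G/Q$. The components which were not used have nonpositive degrees, and the inequalities follow.

*Sufficiency.* Conjugation by $g$ preserves a Borel subgroup $B'$ of $L$ [27, 7.2]. The orbits $LvB/B$ and $LwvB/B$ are copies of the flag variety of $L$, and $g$ carries the first to the second. Let $b$ be the point of the first which is fixed by $B'$. Then $gb$ is the point of the second fixed by $B'$. So $(b,gb)$ lies in the unique closed $L$-orbit of the product, and hence in the closure of the orbit of $(vB,wvB)$.

Consequently $b$ and $gb$ lie on a connected effective cycle of degree $-\sum\beta_j^\vee$. By Borel's theorem we may take this cycle to be stable under a maximal torus fixing both points. It then contains a chain of smooth rational curves from $b$ to $gb$.

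Since $\lambda$ is central in $L$, the point $b$ defines a constant section of $\mathcal O^\lambda/B$ of degree $v^{-1}\lambda$. Together with the chain, it gives a $Q$-reduction of the pullback of $\xi_0$ to a polygon lying over $X_0$. Its total degrees exceed the $\langle\varpi_i,\mu\rangle$ by nonnegative amounts, which are integers because the topological types agree. By attaching lines of degree $-\alpha_i^\vee$ over distinct smooth points of $X_0$, we make the degrees equal to $\langle\varpi_i,\mu\rangle$.

Make a base change after which the minimal resolution of $\mathcal X$ has at least as many exceptional curves as our chain. Take the reduction to be constant on the extra ones, and blow up the chosen smooth points. We obtain $f:\mathcal C\to\mathcal X$, and a $Q$-reduction of $f^*\xi_0$ on the nodal central fibre of $\mathcal C$.

The stack of $Q$-bundles on the fibres of $\mathcal C\to S$ is smooth over $S$, as the fibres are curves. On a smooth fibre, the $Q$-bundles with our degrees and topological type form an irreducible stack. Those with semistable Levi quotient form a nonempty open substack [11, Theorem 5.1], and induce $G$-bundles with Atiyah–Bott point $\mu$. So, after a further base change, our $Q$-bundle extends to $\mathcal C$ with general member of this kind.

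The induced $G$-bundle is trivial on the fibres of $f$, which are points or trees of rational curves, and $Rf_*\mathcal O=\mathcal O$. By the theorem on formal functions it descends to $\mathcal X$, and there it extends $\xi_0$. ∎

For example, take $G=SL_2$ and $\lambda=d\alpha^\vee$ with $d\geq1$. Then $\xi_0$ is a limit of type $e\alpha^\vee$ exactly for $e\le d$ if $w=1$, and exactly for $e\le d-1$ if $w\ne1$. The criterion resembles Milićević's formula for generic Newton points [20], but we prove no relation between the two.

## 5. The limits of the classification.

*5.1. Other structure groups.*

**Theorem 5.1.** *Let $k$ be algebraically closed, $X$ of type $I_n$, and $G$ a smooth affine group. Then $\operatorname{Hom}(\Pi,G)/G(k)\to H^1(X,G)$ is always injective. It is bijective if and only if every torus of $G$ centralizes the unipotent radical $R_u$.*

*Proof.* Injectivity was shown in §2.1. Suppose that the condition holds, and grade the $G/R_u$-bundle induced by $\xi$. Étale locally, the grading maps into a maximal torus of $G/R_u$, whose inverse image is $T\times R_u$. So it lifts uniquely to $\operatorname{Ad}\xi$. Every $G$-module is an iterated extension of $G/R_u$-modules, and extensions of pure bundles of one degree are pure. Hence the lift is a grading.

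Suppose that the condition fails. Then $R_u\cap U(\lambda)\neq1$ for some $\lambda$ [5, 2.1.8], so $R_u$ contains a subgroup $\mathbb G_a$ on which $\lambda$ acts with a weight $m>0$ [3, 10.6]. Let $C$ be a component of the normalization of $X$, and let $\mathcal L$ be a line bundle of degree $\ell\le-2$ on every component. Choose $c\in H^1(X,\mathcal L^m)$ with nonzero pullback to $C$. Then $(\mathcal L,c)$ defines a $\mathbb G_a\rtimes\mathbb G_m$-bundle, and so a $G$-bundle $\xi$. Assume that $\xi$ has a grading, and work on $C$.

Let $V=\bigoplus V_i$ be a faithful representation, decomposed by $\lambda$. The bundle $\xi(V)$ has a decreasing filtration $F^i$ with quotients $\mathcal L^i\otimes V_i$. Since $R_u$ acts trivially on the composition factors of $V$, the weight spaces of the grading have the same ranks and slopes as these quotients.

Let $\mathcal W$ be the sum of the weight spaces of slope greater than $i\ell$. The map $\mathcal W\to\xi(V)/F^i$ is a map between bundles of equal rank and degree. So its kernel and cokernel have a common rank $\kappa$ and a common degree. This degree is at most $\kappa i\ell$, because the kernel lies in $F^i$. It is at least $\kappa(i-1)\ell$, because the cokernel is a quotient of $\xi(V)/F^i$. Hence $\kappa=0$ and the map is an isomorphism. So the filtration splits.

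Thus $c$ becomes trivial in the $\mathcal L$-twist of $U(\lambda)\subset GL(V)$, and comes from a section of the twist of $U(\lambda)/\mathbb G_a$. This affine variety embeds equivariantly in a representation of $\mathbb G_m$ with positive weights. As $\ell<0$, the only section is the base point. So $c=0$ on $C$, a contradiction. ∎

*5.2. Other curves.*

Let $k=\mathbb C$, and let $G$ be simple of rank $r$ with $N$ positive roots. The *number of moduli* $m(X,G)$ is the least $m\le\infty$ with the following property. For every algebraically closed field $K\supset\mathbb C$, every $G$-bundle on $X_K$ is defined over an algebraically closed intermediate field of transcendence degree at most $m$.

Lower bounds come from the following remark. If a group $H$ acts on a variety $Y$, and the generic point of $Y$ is conjugate to a point over $K'$, then $\operatorname{trdeg}K'\ge\dim Y-\dim H$. Similarly, the generic point of an algebraic stack of dimension $d$ requires transcendence degree at least $d$.

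**Proposition 5.2.** *The $G$-bundles on a cuspidal cubic correspond to pairs consisting of a dominant $\lambda$ and a $P(\lambda)$-orbit in $\mathfrak g/\operatorname{Lie}U(\lambda)$. Their number of moduli is at least $10$ for $E_7$ and at least $20$ for $E_8$. It exceeds $r$ for classical groups with $r\geq28$.*

*Proof.* A bundle is some $\mathcal O^\lambda$ together with a descent datum on the double point over the cusp [9]. The descent data form $G(\mathbb C[\epsilon])/G=\mathfrak g$. The image of $\operatorname{Aut}\mathcal O^\lambda$ in $G(\mathbb C[\epsilon])$ is $P(\lambda)\ltimes\epsilon\operatorname{Lie}U(\lambda)$. This gives the first statement.

Take $\lambda$ regular. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading attached to a standard Levi subgroup $M$. Then $\mathfrak g_{-1}$ is a subquotient of the $B$-module $\mathfrak g/\operatorname{Lie}U(\lambda)$, and $B$ acts on it through $B\cap M$. So the number of moduli is at least $\dim\mathfrak g_1-\dim(B\cap M)$. This count is familiar from the study of the modality of parabolic groups [21].

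For $A_4A_2\subset E_7$ the bound is $30-20$, and for $A_7\subset E_8$ it is $56-36$. For a classical group, put $j=\lfloor r/4\rfloor$ and take $(A_{j-1})^4\subset A_{4j-1}$. The bound is then at least $3j^2-r-2j(j-1)$, which exceeds $r$ when $j\ge7$. ∎

**Theorem 5.3.** *Let $G$ be of type $E_7$ or $E_8$, or classical of rank at least $28$. Let $X$ be a connected complex projective curve without embedded points. Then $m(X,G)\le r$ if and only if $X$ is a chain of projective lines or has type $I_n$.*

*Proof.* On a chain every bundle reduces to $T$ [18], so $m=0$. On an elliptic curve, the bundles reduce to semistable bundles for Levi subgroups. Their moduli spaces have dimension at most $r$, with finitely many bundles in each S-equivalence class [11]. So $m\le r$.

On a polygon, conjugate the $\lambda_i$ into $T$, and let $L$ be their centralizer. Write $g=su$ for the Jordan decomposition. After conjugation by $L$ we have $s\in N_G(T)$ [27, 7.5], so $s$ is defined over an algebraically closed field $K'$ of transcendence degree at most $r$. The group $Z_L(s)$ is reductive and has finitely many unipotent classes, so $u$ can be conjugated to a $K'$-point of it. Again $m\le r$.

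For the converse we use two comparisons.

(a) *If $Y\to X$ is a finite map of curves which is a closed immersion away from finitely many points, then $m(X,G)\ge m(Y,G)$.* Indeed, every bundle on $Y$ is a pullback. It descends to the image and extends over the other components, because torsors on finite schemes are trivial [9]. It then lifts through nilpotent thickenings, because $H^2=0$.

(b) *If $q:X\to Y$ has $q_*\mathcal O=\mathcal O$, then $m(X,G)\ge m(Y,G)$.* Here $q^*$ is fully faithful. If $q^*\xi$ is defined over $K'$, specializing $\xi$ gives a bundle over $K'$ with the same pullback, and so $\xi$ is defined over $K'$.

Suppose first that $X$ is nonreduced, say along a component with normalization $C$. A nonzero derivation at the generic point gives a map as in (a) from $Y=\operatorname{Spec}(\mathcal O_C\oplus\mathcal N)$, for some line bundle $\mathcal N$. Let $\xi$ be induced from a line bundle $\mathcal L$ of positive degree by the sum of the positive coroots. Its extensions to $Y$ are the $\operatorname{Aut}\xi$-orbits in $H^1(\xi(\mathfrak g)\otimes\mathcal N)$. For a simple root $\alpha$, the subquotient $(\mathfrak b+\mathfrak g_{-\alpha})/\mathfrak b$ gives a subquotient $H^1(\mathcal L^{-2}\otimes\mathcal N)$ on which $\operatorname{Aut}\xi$ acts by scalars. Letting $\deg\mathcal L$ grow gives $m=\infty$.

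Now let $X$ be reduced. The stack of bundles has dimension $(p_a(X)-1)\dim G$, so we may assume that $p_a(X)\le1$.

If $X$ is not seminormal, its seminormalization is a tree of lines, and $\mathcal O_X$ is cut out in it by the vanishing of one derivation at one point. Retract the tree onto a line on which this derivation is nonzero. This gives a map as in (b) from $X$ to a cuspidal cubic, and Proposition 5.2 applies.

Finally, let $X$ be seminormal, and neither a chain nor of type $I_n$. Then $X$ contains a subscheme $X'$ with $j$ lines attached transversally, each at one point. If $p_a(X)=1$, we can take $X'$ of type $I_n$ and $j=1$. If $p_a(X)=0$, we can take $X'$ to be a point or a line and $j=3$.

Put $\mathcal O^\lambda$ on each attached line, with $\lambda$ regular. The resulting bundles correspond to bundles on $X'$ with $j$ flags, which form a stack of dimension $(p_a(X')-1)\dim G+jN$. This is $N$ or $N-r$, and both exceed $r$. Now apply (a). ∎

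Some restriction on $G$ is needed here, since Proposition 5.2 shows that $SL_2$-bundles on a cuspidal cubic have only one modulus. The bound $28$ is not meant to be optimal.
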